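\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\coCart}{\mathbf{coCart}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Un}{\mathit{Un}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE\bfseries Straightening over a dendroidal set\\[0.15cm] by a retract argument}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Heuts' theorem that, for every normal dendroidal set $S$, the $\infty$-category of coCartesian fibrations over $S$ is equivalent to that of $\mathrm{hc}\tau_d(S)$-algebras in $\infty$-categories. The main step shows that the map comparing a fiber with the corresponding value of the straightening is a retract of a trivial cofibration. The retraction is built by solving two lifting problems for each cell of $S$. We use neither a comparison between models of $\infty$-operads nor Lurie's straightening theorem, which is a special case.
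\end{abstract}

\tableofcontents

\section*{Introduction}

An algebra in categories over an operad $S$ can be recorded by the operad over $S$ that the Grothendieck construction assigns to it. For $\infty$-categories this second description is often the practical one, since it replaces coherence data by lifting properties. Lurie \cite{htt} showed that the two descriptions agree when $S$ is a simplicial set. Heuts \cite{heuts} introduced coCartesian fibrations of dendroidal sets and extended the result as follows.

\begin{theorem*}
For every normal dendroidal set $S$, a Grothendieck construction induces an equivalence of $\infty$-categories
\begin{equation*}
\Alg_S(\Cat) \simeq \coCart(S),
\end{equation*}
where the left-hand side is presented by the algebras in marked simplicial sets over the simplicial operad $\mathrm{hc}\tau_d(S)$.
\end{theorem*}

The purpose of this text is to give a simpler proof. The precise statement is Theorem \ref{thm:main}. The base need not be an $\infty$-operad, and it may have nullary operations.

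The Grothendieck construction $\Un_S$ has a left adjoint $\St_S$. As usual, the difficulty is to show that the value of $\St_S(X)$ at a colour $s$ is equivalent to the fiber $X_s$ when $X$ is a coCartesian fibration. We do not compute this value. Instead we factor the comparison map as a trivial cofibration followed by a fibration,
\begin{equation*}
\St_\eta(X_s) \longrightarrow B(s) \longrightarrow \St_S(X)(s),
\end{equation*}
for each colour separately. Working through the cells of $S$, we make the $B(s)$ into an algebra and lift the unit of the adjunction to a map $X \to \Un_S(B)$. The adjoint of this lift is a section of $B \to \St_S(X)$, so the comparison map is a retract of a trivial cofibration. The step for a cell of shape $T$ uses the same result over $\partial\Omega[T]$, which holds by induction, and over $\Omega[T]$, which is proved by filling horns.

The proof in \cite{heuts} follows Chapter 3 of \cite{htt}. It constructs a model structure on marked dendroidal sets, which takes an analysis of marked shuffles of trees. It then replaces fibrations over a tree by mapping trees, and reaches a general base through homotopy limits of simplicial categories. None of these three steps occurs below. For algebras in spaces there are later proofs by Boavida de Brito and Moerdijk \cite{bdbm}, Heuts and Moerdijk \cite{hm} and Pratali \cite{pratali1,pratali2}. For algebras in $\infty$-categories there are versions in other models of $\infty$-operads, due to Lurie \cite[\S 2.4]{ha}, Ramzi \cite{ramzi} and Kern \cite{kern}, which build on the categorical straightening theorem. To deduce the theorem above from these, one also needs comparisons of models \cite{cm2,hinichmoerdijk}, rectification of coherent algebras \cite{ps}, and invariance of $\coCart(S)$ under operadic equivalences. For simplicial sets, Hebestreit, Heuts and Ruit \cite{hhr} give a short proof based on base change theorems and on the computation of mapping spaces by necklaces. Our argument uses none of these results. What it does use is listed in the Preliminaries.

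Several ideas are borrowed. Defining $\St_S$ on trees and reducing the theorem to a statement about fibers is the approach of Lurie and Heuts. The results of Section 1 have counterparts in \cite{heuts}, and we prove them afresh. Transporting an algebra structure cell by cell goes back to Boardman and Vogt \cite{bv}. The closest relative of our main step is Lurie's use of lifting properties to construct transport representations of coCartesian fibrations of simplicial sets \cite[\S 5.6]{kerodon}. Flags of faces are used to describe rigidification in \cite{ds} and \cite{bp}. The auxiliary functor of Section \ref{sec:tree} is a marked form of Pratali's rectification functor \cite{pratali2}, written in terms of the layered forests of \cite{hhm}.

The text is organized in three parts:
\begin{itemize}
\item Section 1 studies slices of a coCartesian fibration and identifies $\coCart(S)$ with a localization of an ordinary category.
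\item Section 2 defines the Grothendieck construction and proves the theorem.
\item The Appendix proves two combinatorial lemmas.
\end{itemize}

\section*{Preliminaries}

We use the notation of \cite{heuts} and refer to \cite{hm} for the basic theory of dendroidal sets. A normal dendroidal set is built from its colours by attaching cells $\partial\Omega[T] \subseteq \Omega[T]$ with $T \neq \eta$. \emph{The base $S$ is always normal}, and hence so is every dendroidal set over it. A marking of a dendroidal set is a set of corollas which is stable under permutations and contains the degenerate ones. Marked dendroidal sets over $S$ form the category $\mathbf{dSets}^+/S$. Its monomorphisms are generated by the inclusions $\partial\Omega[T]^\flat \subseteq \Omega[T]^\flat$ and $\Omega[C_n]^\flat \subseteq \Omega[C_n]^\sharp$.

A \emph{face} of a tree $T$ will mean any representable subobject of $\Omega[T]$, including $T$ itself and its edges $\eta_c$. A \emph{subtree} is a face obtained without contracting edges. Every face $F$ arises from a unique subtree $\overline F$ by contracting a set of inner edges. We have $F \subseteq F'$ if and only if $\overline F \subseteq \overline{F'}$ and every edge of $F$ is an edge of $F'$.

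A \emph{leaf vertex} is a vertex all of whose inputs (possibly none) are leaves. If $T$ has at least two vertices and $x$ is an inner edge or a leaf vertex, the horn $\Lambda^x[T]$ contains all faces except $T$ and $\partial_x T$. The \emph{spine} of $T$ is the union of its subtrees with at most one vertex, and $\Omega[T]$ is obtained from it by attaching faces along inner horns. Indeed, choose an inner edge $e_U$ in each larger subtree $U$, and attach the faces $F$ containing $e_{\overline F}$, ordered by the size of $\overline F$ and then by that of $F$.

We abbreviate the colimit-preserving functor $\mathrm{hc}\tau_d$ to $W$. The cube $W(T)(c_1,\ldots,c_n;c)$ is the nerve of the poset of faces of $T$ with leaves $c_1,\ldots,c_n$ and root $c$. Composition is grafting, and a map of trees sends a face to its image. \emph{In all posets of faces, arrows point from larger faces to smaller ones.} This is the orientation used in \cite[\S 5.1]{heuts}. The choice does not affect the theorem, as $A \mapsto A^{\mathrm{op}}$ identifies the model categories of algebras for the two orientations. For $T \neq \eta$, the operad $W(\partial\Omega[T])$ is the suboperad of $W(T)$ in which the cube of operations from the leaves of $T$ to its root is replaced by its boundary \cite{cm2,hm}.

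A simplicial operad $P$ is regarded as an operad in $\mathbf{sSets}^+$ by marking all edges, and $\Alg(P)$ is its category of algebras there. The statement of the theorem refers to the projective model structure on $\Alg(WS)$, with colourwise weak equivalences and fibrations: by definition
\begin{equation*}
\Alg_S(\Cat) = \mathrm{hc}N(\Alg(WS)^\circ).
\end{equation*}
We need it for no other operads, since the discrete operad $\Omega(T)$ is $W$ of the spine of $T$.

Besides elementary facts about $\infty$-categories and model categories, we use the following results.
\begin{itemize}
\item[(P1)] (Joyal; see \cite{joyal,cisinski} and \cite[Lemma 2.1.2.3]{htt}.) An inner fibration of $\infty$-categories has the lifting property for horns $\Lambda^n_0$ (resp.\ $\Lambda^n_n$), $n \geq 2$, whose first (resp.\ last) edge is an equivalence. The inclusion of an initial object into an $\infty$-category is left anodyne. If $K \subseteq L$ is left anodyne, then $(\partial\Delta^k \star L) \cup (\Delta^k \star K) \subseteq \Delta^k \star L$ is inner anodyne.
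\item[(P2)] (\cite[\S 3.1]{htt}.) The category $\mathbf{sSets}^+$ is a cartesian combinatorial model category. Its cofibrations are the monomorphisms, and its fibrant objects are the $\infty$-categories with their equivalences marked. Forgetting the marking is a right Quillen equivalence to the Joyal model structure.
\item[(P3)] (\cite[\S 3 and Proposition 6.7]{cm}, \cite{hm}.) For a normal dendroidal set $A$, the map $A \otimes \partial\Delta^1 \to A \otimes \Delta^1$ is a normal monomorphism. For an $\infty$-operad $Y$, let $k(A,Y)_n$ be the set of maps $A \otimes \Delta^n \to Y$ sending the edges of each $\{a\} \otimes \Delta^n$ to equivalences. A monomorphism $A \to A'$ of normal dendroidal sets induces a Kan fibration $k(A',Y) \to k(A,Y)$, which is trivial if $A \to A'$ is inner anodyne.
\item[(P4)] (\cite[Theorem 4.1]{bm}.) In a left proper, cofibrantly generated monoidal model category with cofibrant unit, a weak equivalence of admissible, well-pointed, $\Sigma$-cofibrant operads on the same colours induces a Quillen equivalence on algebras. We apply this only to $\epsilon: W(T) \to \Omega(T)$ for a tree $T$. Both operads are $\Sigma$-cofibrant because the inputs of each operation are distinct. Thus $M \to \epsilon^*\epsilon_! M$ is a weak equivalence for every cofibrant $W(T)$-algebra $M$.
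\item[(P5)] (\cite{dk}, \cite[\S 1.3.4]{ha}.) For a combinatorial simplicial model category $\mathbf{M}$, the $\infty$-category $\mathrm{hc}N(\mathbf{M}^\circ)$ is the localization of the ordinary category of fibrant objects at the weak equivalences. For a category $\mathbf{C}$ enriched in Kan complexes, $\mathrm{hc}N(\mathbf{C})$ is the homotopy colimit over $[n] \in \mathbf{\Delta}^{\mathrm{op}}$ of the ordinary categories $\mathbf{C}_n$ whose morphisms are the $n$-simplices of the mapping spaces.
\end{itemize}

\section{coCartesian fibrations}

\begin{definition}
Let $p: X \to S$ be an inner fibration. A corolla $\xi$ of $X$ is \emph{coCartesian} if $p$ has the lifting property for every horn $\Lambda^v[T] \to X$ which sends $v$ to $\xi$, where $v$ is a leaf vertex of a tree $T$ with at least two vertices. The map $p$ is a \emph{coCartesian fibration} if every corolla of $S$ has a coCartesian lift with any prescribed lifts of its inputs. In that case $X^\natural$ denotes $X$ with these corollas marked. A \emph{morphism} of coCartesian fibrations is a map over $S$ preserving coCartesian corollas.
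\end{definition}

For $A$ over $S$ and a coCartesian fibration $Y \to S$, let $k_S(A,Y)_n$ be the set of maps $A \otimes \Delta^n \to Y$ over $S$ which send the edges of each $\{a\} \otimes \Delta^n$ to equivalences in a fiber. For coCartesian fibrations $X$ and $Y$, let $\Map_S(X,Y) \subseteq k_S(X,Y)$ be the full simplicial subset on the morphisms. These are the mapping spaces of a simplicial category $\mathbf{C}(S)$, and
\begin{equation*}
\coCart(S) = \mathrm{hc}N(\mathbf{C}(S)).
\end{equation*}
This is the definition of \cite{heuts} written out; see Remark \ref{rmk:definition}.

\subsection{Slices}

Let $R \neq \eta$ be a tree with root $r$, and let $R^\circ \subseteq \Omega[R]$ be the union of the faces not containing $r$. For a face $F$ with root $r$, let $F[m]$ be the tree obtained by subdividing $r$ into edges $0,\ldots,m$, with $m$ the new root. Write $\pi: \Omega[R[m]] \to \Omega[R]$ for the degeneracy.

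Fix a coCartesian fibration $X \to S$, a dendrex $\sigma: \Omega[R] \to S$ with root $s$, and a lift $y: R^\circ \to X$ of its restriction. For $B \subseteq \Omega[R]$ define a simplicial set $X_y(B)$ by
\begin{equation*}
X_y(B)_m = \{\text{lifts } \pi^{-1}B \to X \text{ of } \sigma\pi \text{ which agree with } y \text{ on } B \cap R^\circ\}.
\end{equation*}
This construction takes unions to fiber products. It gives a point if $B \subseteq R^\circ$, and $X_y(\eta_r)$ is the fiber $X_s$.

\begin{lemma}\label{lem:slices}
Let $F \neq \eta_r$ be a face with root $r$.
\begin{itemize}
\item[(1)] The map $X_y(F) \to X_y(\partial F)$ is a left fibration.
\item[(2)] If $C$ is the root corolla of $F$, then $X_y(F) \to X_y(C)$ is a trivial fibration.
\item[(3)] The map $X_y(F) \to X_s$ is a left fibration. Its source has objects whose root corolla is coCartesian, and these are initial.
\item[(4)] Suppose $y$ sends every vertex of $R^\circ$ to a coCartesian corolla, and let $C'$ be obtained by contracting all inner edges of $R$. Then $X_y(R) \to X_y(C')$ is an equivalence.
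\end{itemize}
\end{lemma}
\begin{proof}
Each lifting problem in the following table is the same as a lifting problem for $X \to S$ and a horn of the tree $F[m]$.
\begin{center}
\begin{tabular}{lll}
inclusion & against & horn at \\ \hline
$\Lambda^m_i \subseteq \Delta^m$, $i<m$ & $X_y(F) \to X_y(\partial F)$ & the inner edge $i$ \\
$\partial\Delta^m \subseteq \Delta^m$ & $X_y(F) \to X_y(\Lambda^x[F])$ & $x$ \\
$\partial\Delta^m \subseteq \Delta^m$, $m>0$ & $X_y(F) \to \Delta^0$, $F$ a corolla & the vertex of $F$
\end{tabular}
\end{center}
The first row gives (1). By the second, $X_y(F) \to X_y(\Lambda^x[F])$ is a trivial fibration if $x$ is an inner edge, or a leaf vertex which $y$ sends to a coCartesian corolla. Building $F$ from its spine now gives (2). By (2) it suffices to prove (3) for a corolla. Then $X_y(\partial F) = X_s$, and the first and third rows apply.

For (4), let $C_U$ be the corolla obtained by contracting a subtree $U \neq \eta_r$ with root $r$. Suppose the subtree $U'$ consists of $U$ and one more vertex $v$. Grafting $v$ onto $C_U$ gives a face $G$ with two vertices, and by the second row $X_y(G)$ maps by trivial fibrations to both $X_y(C_U)$ and $X_y(C_{U'})$. So if $X_y(R) \to X_y(C_U)$ is an equivalence, the same holds for $U'$. Start with (2) and continue until $U = R$.
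\end{proof}

\subsection{Path objects and coCartesian corollas}

\begin{lemma}\label{lem:paths}
Let $Y \to S$ be a coCartesian fibration.
\begin{itemize}
\item[(1)] If $q: P \to Y$ is a trivial fibration, then $P \to S$ is a coCartesian fibration, $q$ preserves and reflects coCartesian corollas, and $q$ is a homotopy equivalence in $\mathbf{C}(S)$.
\item[(2)] Each $k_S(A,Y)$ is a Kan complex. The functor $k_S(-,Y)_n$ is represented by an object $Y^{(n)}$ over $S$. The evaluations $Y^{(n)} \to Y$ at the vertices of $\Delta^n$ are trivial fibrations, and $Y^{(1)} \to Y \times_S Y$ is an inner fibration.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $q\xi$ is coCartesian, fill a horn at $\xi$ by filling its image and lifting. If $\xi$ is coCartesian, lift a horn at $q\xi$ to a horn at $\xi$, fill it and project. Since corollas lift along $q$ with prescribed inputs, $P$ is a coCartesian fibration. Lifting also provides a section $t$ of $q$ and a homotopy $P \otimes \Delta^1 \to P$ over $Y$ from the identity to $tq$.

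(2) The functor takes colimits to limits, so it is representable. The other claims follow formally once we know that $k_S(-,Y)$ takes boundary inclusions to Kan fibrations and inner horn inclusions to trivial fibrations. For this we may pull back and assume $S = \Omega[T]$. Then $Y$ is an $\infty$-operad whose equivalences lie in the fibers. As maps to $\Omega[T]$ are determined on colours, $k_S(A,Y)$ is the union of those components of $k(A,Y)$ which consist of maps over $S$. Now apply (P3).
\end{proof}

\begin{corollary}\label{cor:corollas}
In a coCartesian fibration, a corolla $\xi: \Omega[C] \to X$ with inputs $y$ is coCartesian if and only if it is initial in $X_y(C)$. Consequently the marking of $X^\natural$ is compatible with pullback, an edge of a fiber is coCartesian if and only if it is an equivalence, and composites of coCartesian corollas are coCartesian.
\end{corollary}
\begin{proof}
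One implication is Lemma \ref{lem:slices}(3). If $\xi$ is initial, there is an equivalence $\Omega[C[1]] \to X$ in $X_y(C)$ from a coCartesian corolla $\xi_0$ to $\xi$. Precompose with the map $\Omega[C] \otimes \Delta^1 \to \Omega[C[1]]$ given by $(l,i) \mapsto l$ on leaves and $(r,i) \mapsto i$ on the root. This yields a corolla of $X^{(1)}$ with ends $\xi_0$ and $\xi$, so $\xi$ is coCartesian by Lemma \ref{lem:paths}.

For the consequences, note that slices are unchanged by pullback, and that the initial objects of $(X_s)_{y/}$ are the equivalences. The last one follows from parts (3) and (4) of Lemma \ref{lem:slices}.
\end{proof}

\begin{remark}\label{rmk:definition}
In \cite{heuts} the objects $X^\natural$ appear as the fibrant objects of a model structure, which we do not use. The $n$-simplices of the mapping spaces there are the marked maps $X^\natural \otimes (\Delta^n)^\sharp \to Y^\natural$ over $S$. The marked corollas of this tensor product are the $\xi \otimes \{i\}$ with $\xi$ coCartesian, the edges of the $\{x\} \otimes \Delta^n$, and certain composites of these. By Corollary \ref{cor:corollas} the marked maps are exactly the $n$-simplices of $\Map_S(X,Y)$.
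\end{remark}

\subsection{Fiberwise equivalences}

\begin{proposition}\label{prop:localization}
The $\infty$-category $\coCart(S)$ is the localization of the ordinary category of coCartesian fibrations over $S$ at the morphisms which are equivalences on all fibers.
\end{proposition}
\begin{proof}
We begin with an argument of Dwyer and Kan \cite{dk}. Call a morphism of $\mathbf{C}(S)_n$ a weak equivalence if its vertices are homotopy equivalences. By Lemma \ref{lem:paths}, the inclusion $\mathbf{C}(S)_0 \to \mathbf{C}(S)_n$ has the right adjoint $Y \mapsto Y^{(n)}$, and the counit is a weak equivalence. By two-out-of-three the unit is one too, and both functors preserve weak equivalences. So the inclusion induces an equivalence of localizations. Taking the colimit over $n$ and using (P5), we find that $\coCart(S)$ is the localization of $\mathbf{C}(S)_0$ at the homotopy equivalences.

Homotopy equivalences are clearly fiberwise equivalences. Conversely, let $f: X \to Y$ be a fiberwise equivalence and put $P = X \times_Y Y^{(1)}$. The projection $P \to X$ is a trivial fibration. Its composite with $f$ is homotopic to the morphism $q: P \to Y$ given by the other end of the path. This $q$ is an inner fibration. On each fiber it is the mapping path fibration of an equivalence, hence a trivial fibration. By Lemma \ref{lem:paths}(1) it suffices to show that $q$ is a trivial fibration.

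Consider a lifting problem for $q$ and $\partial\Omega[R] \subseteq \Omega[R]$. The case $R = \eta$ takes place in a fiber. Otherwise the problem determines $\sigma: \Omega[R] \to S$ and $y: R^\circ \to P$. For $F = R$ it amounts to a vertex of the target of
\begin{equation*}
\theta_F: P_y(F) \longrightarrow P_y(\partial F) \times_{Y_{qy}(\partial F)} Y_{qy}(F).
\end{equation*}
We show by induction that $\theta_F$ is a trivial fibration for every face $F$ with root $r$. For $F = \eta_r$ it is $P_s \to Y_s$. For larger $F$ it is a left fibration, by the first row of the table above applied to $q$. The map $P_y(\partial F) \to Y_{qy}(\partial F)$ is a trivial fibration, being a composite of pullbacks of maps $\theta_G$ with $G \subsetneq F$. By Lemma \ref{lem:slices}(3), $P_y(F) \to Y_{qy}(F)$ is a map of left fibrations which covers $P_s \to Y_s$ and preserves an initial object. It is therefore equivalent to $(P_s)_{z/} \to (Y_s)_{qz/}$ for some $z$, and is an equivalence. Hence the left fibration $\theta_F$ is an equivalence of $\infty$-categories, and so a trivial fibration.
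\end{proof}

\section{The Grothendieck construction}

For a tree $T$ and an edge $c$, let $\F_T(c)$ be the nerve of the poset of \emph{all} faces of $T$ with root $c$. Grafting makes $\F_T$ a simplicial $W(T)$-algebra, and taking images makes it natural in $T$.

\begin{definition}
For $A \in \Alg(WS)$ define $\Un_S(A) \in \mathbf{dSets}^+/S$ as follows. A dendrex over $\sigma: \Omega[T] \to S$ is a map of simplicial $W(T)$-algebras $\F_T \to \sigma^*A$. In particular, a corolla over $\sigma: (s_1,\ldots,s_n) \to s$ consists of vertices $a_i \in A(s_i)$ and an edge $\sigma(a_1,\ldots,a_n) \to a$ of $A(s)$. The corolla is marked if this edge is.
\end{definition}

By construction $f^*\Un_S \cong \Un_{S'}f^*$ for every $f: S' \to S$. Here is the precise form of the main theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a normal dendroidal set. For a fibrant algebra $A$, the map $\Un_S(A) \to S$ is a coCartesian fibration whose fiber over $s$ is naturally equivalent to $A(s)$. The functor $\Un_S$ induces an equivalence of $\infty$-categories
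\begin{equation*}
\Alg_S(\Cat) \simeq \coCart(S),
\end{equation*}
compatible with restriction along maps of normal dendroidal sets.
\end{theorem}

\begin{remark}
The formula in \cite{heuts} has, in place of $\F_T(c)$, a cube with one coordinate for each edge above $c$. The two agree on linear trees. On an $n$-corolla ours gives an interval rather than an $n$-cube, in line with the classical Grothendieck construction. Some change is necessary. With the cubical formula over $\Omega[C_0]$, the output of a nullary corolla must equal the constant of $A$, so such a corolla cannot be composed with an arrow to a different object. Neither $\infty$-category in the theorem depends on the formula.
\end{remark}

\subsection{The straightening functor}

The functor $\Un_S$ has a left adjoint $\St_S$, which we now describe. For $p: X \to S$, the underlying simplicial algebra of $\St_S(X)$ is
\begin{equation*}
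\varinjlim_{x: \Omega[R] \to X} W(px)_!\, \F_R.
\end{equation*}
Call a chain of faces $F_0 \supseteq \cdots \supseteq F_k$ with a common root a \emph{flag} if $F_k$ is just that root. The sets $G_k(R)$ of flags are functorial in the tree $R$. Extend $G_k$ by colimits to all dendroidal sets. Each element of $G_k(X)$ has a colour in $S$, namely the image of its root.

\begin{lemma}\label{lem:free}
The $(WS)_k$-algebra $\St_S(X)_k$ is free on $G_k(X)$. For $B \subseteq \Omega[R]$, the set $G_k(B)$ consists of the flags with $F_0 \subseteq B$. The functor $G_k$ takes normal monomorphisms to injections.
\end{lemma}
\begin{proof}
Cut a $k$-simplex $F_0 \supseteq \cdots \supseteq F_k$ of $\F_R$ along the leaves of $F_k$. This expresses it uniquely as a $k$-simplex of $W(R)$ applied to flags. So $(\F_R)_k$ is free on $G_k(R)$, and the first claim follows by base change and colimits. For the second, $B$ is the colimit of the poset of its faces, and a flag belongs to exactly those faces which contain $F_0$. The third follows from the second applied to boundaries.
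\end{proof}

A corolla $\xi: \Omega[C] \to X$ determines an edge $\langle\xi\rangle$ of $\St_S(X)$, given by the flag $C \supseteq \eta_r$. We mark the $(WS)_1$-subalgebra generated by the $\langle\xi\rangle$ with $\xi$ marked. This contains all degenerate edges, since degenerate corollas give the degenerate edges on the generators $G_0(X)$. With this marking $\St_S$ is left adjoint to $\Un_S$, directly from the definitions. It follows that $\St_S f_! \cong W(f)_!\St_{S'}$.

We identify $\F_R$ with $\St_R(\Omega[R]^\flat)$, writing $R$ for $\Omega[R]$ in subscripts. Its marked edges are the $F_0 \supseteq F_1$ with $\overline{F_0} = \overline{F_1}$.

\begin{lemma}\label{lem:root}
Let $M \to N$ be a map of algebras over $W(R)$ or $\Omega(R)$ which is a monomorphism at the root $r$ and an isomorphism at all other colours. Extending an algebra map $M \to A$ to $N$ is the same as extending $M(r) \to A(r)$ to $N(r)$. In particular $M \to N$ is a cofibration. The functor $\St_S$ takes monomorphisms to cofibrations.
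\end{lemma}
\begin{proof}
The first claim holds because $r$ is not an input of any operation but its identity, and the second follows. For the last, base change reduces us to a generating monomorphism with its own target as base. By Lemma \ref{lem:free} its straightening has the form just considered.
\end{proof}

\begin{proposition}\label{prop:fibrant}
If $A$ is fibrant, then $\Un_S(A) \to S$ is a coCartesian fibration whose marked corollas are exactly the coCartesian ones.
\end{proposition}
\begin{proof}
Consider a horn $\Lambda^x[R] \to \Un_S(A)$ over a dendrex of $S$, where $x$ is an inner edge or a leaf vertex sent to a marked corolla. We may assume $S = \Omega[R]$. Put $D = \partial_x R$. By Lemmas \ref{lem:free} and \ref{lem:root}, we are given a map to the $\infty$-category $A(r)$ on the chains $F_0 \supseteq \cdots \supseteq F_k$ in $\F_R(r)$ which have $F_k \neq \eta_r$ or $F_0 \notin \{R,D\}$. We must extend it to all chains.

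The edge $R \to D$ goes to an equivalence. Indeed, if $x$ is an inner edge, it is marked in $\F_R$. If $x$ is a leaf vertex, it results from applying the operation $D$ to $\langle x\rangle$ and to degenerate edges.

Let $L$ be the nerve of the poset of faces with root $r$ other than $R$, $D$ and $\eta_r$. The missing chains which avoid $D$ are added by a pushout of
\begin{equation*}
(\{R\} \star L) \cup (L \star \{\eta_r\}) \subseteq \{R\} \star L \star \{\eta_r\}.
\end{equation*}
If $L$ were a point this would be $\Lambda^2_1 \subseteq \Delta^2$, and filling a horn $\Lambda^n_i$ in $L$ amounts to filling an inner horn $\Lambda^{n+2}_{i+1}$. By Lemma \ref{lem:contractible} the inclusion of a vertex in $L$ is anodyne. So the displayed map is inner anodyne, and we can extend over it.

Next fill the strict chains $R \supset D \supset \cdots \supset \eta_r$ in order of length. Each lacks only the face omitting $R$, and its first edge goes to an equivalence, so (P1) applies. This accounts for all remaining chains. Thus $\Un_S(A) \to S$ is an inner fibration in which marked corollas are coCartesian. The identity of $\sigma(a_1,\ldots,a_n)$ is a marked lift of $\sigma$ with prescribed inputs.

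Finally, let $\xi \to \xi'$ be an edge in a slice $\Un_S(A)_y(C)$, with image $\gamma$ in the fiber over $s$. Let $f$, $f'$ and $g$ be the edges of $A(s)$ belonging to $\xi$, $\xi'$ and $\gamma$. The value of $\F_{C[1]}$ at the root is a square, whose sides go to $f$, $g$, an identity and $f'$. Hence $f' \simeq gf$. Applied over a degenerate corolla, this shows that $\gamma \mapsto g$ is a functor on homotopy categories. Now a coCartesian corolla $\xi'$ receives an equivalence from the marked lift $\xi$ with $f = \mathrm{id}$, since both are initial. So $f' \simeq g$ is an equivalence and $\xi'$ is marked.
\end{proof}

Write $Q = \St_\eta$, an endofunctor of $\mathbf{sSets}^+$. On fibers the unit of the adjunction is a map $X_s \to \Un_\eta(\St_S(X)(s))$. Its adjoint is the comparison map
\begin{equation*}
j_s: Q(X_s) \longrightarrow \St_S(X)(s).
\end{equation*}

\subsection{Straightening over a tree}\label{sec:tree}

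Over a tree $T$ we can replace faces by subtrees and obtain a smaller model for $\St_T$. A chain $U = (U_0 \supseteq \cdots \supseteq U_k)$ of subtrees with root $c$ determines a forest $\Phi(U)$ over $T$, which we regard as a coproduct of representables. Its edges are the pairs $(i,d)$ with $d$ a leaf of $U_i$, and $(i,d)$ lies over $d$. For $i>0$ the edge $(i,d)$ is the output of a vertex, whose inputs are the $(i-1,d')$ with $d'$ equal to or above $d$.

For $X \in \mathbf{dSets}^+/\Omega[T]$, let a $k$-simplex of $E_T(X)(c)$ be such a chain together with a map $\Phi(U) \to X$ over $T$. A simplicial operator $\alpha$ acts by restriction along $(i,d) \mapsto (\alpha(i),d)$. An edge is marked if all the corollas of its forest go to marked corollas. Grafting chains onto a subtree, and taking the disjoint union of their forests, makes $E_T(X)$ an $\Omega(T)$-algebra. Note that $E_\eta$ is the identity functor.

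\begin{lemma}\label{lem:comparison}
There is a natural weak equivalence $\lambda: \St_T(X) \to \epsilon^*E_T(X)$, compatible with maps of trees. In particular $Q$ is naturally weakly equivalent to the identity, and is a left Quillen equivalence.
\end{lemma}
\begin{proof}
Cutting along the leaves of $U_k$ shows that $E_T(X)_k$ is free on the simplices for which $U_k$ is a single edge. The marked generators generate the marked edges. For a generator $\Phi(U)$ is a tree, so $E_T$ preserves colimits.

Let $f: R \to T$ be a map of trees. A chain $V$ of subtrees of $R$ gives the chain $U_i = \overline{f(V_i)}$ and a lift $\Phi(U) \cong \Phi(V) \to \Omega[R]$. When $U_k$ is an edge, every lift comes from a unique $V$ ending in an edge: the leaves of $V_i$ are the images of the edges $(i,d)$. Comparing generators, we get $E_T f_! \cong \Omega(f)_! E_R$. As in Lemma \ref{lem:root}, it follows that $E_T$ takes monomorphisms to cofibrations.

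The value $E_R(\Omega[R]^\flat)(c)$ is the nerve of the poset of subtrees with root $c$. Define $\lambda$ on $\F_R$ by $F \mapsto \overline F$, and extend by base change and colimits. It sends $\langle\xi\rangle$ to the edge given by $\xi$, so it preserves markings. On $\F_R(c)$ it is a weak equivalence, because the inclusion of subtrees among faces is a section and the marked edges $\overline F \to F$ form a homotopy. On $\Omega[C_n]^\sharp$ over $C_n$ it is an isomorphism.

By (P4) and base change, the adjoint $\epsilon_!\St_T(X) \to E_T(X)$ is a weak equivalence whenever $X$ is $\Omega[R]^\flat$ or $\Omega[C_n]^\sharp$. Both sides preserve colimits and take monomorphisms to cofibrations. By skeletal induction and the gluing lemma, the adjoint is a weak equivalence for all $X$. Applying (P4) once more, so is $\lambda$.
\end{proof}

\begin{proposition}\label{prop:tree}
For a coCartesian fibration $X \to \Omega[T]$, the map $j_r: Q(X^\natural_r) \to \St_T(X^\natural)(r)$ at the root is a weak equivalence.
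\end{proposition}
\begin{proof}
Put $E = E_T(X^\natural)(r)$. By Lemma \ref{lem:comparison} it suffices to show that $X_r^\natural \subseteq E$ is a weak equivalence. Map $E$ to $\Delta^1$ by sending the subtree $\eta_r$ to $1$ and all others to $0$. The fiber over $1$ is $X_r^\natural$. We check the hypotheses of Lemma \ref{lem:interval}.

Let $y: \Phi(U) \to X$ be a simplex over $0$, and let $R$ be the tree $\Phi(U_0,\ldots,U_k,\eta_r)$. Then $R^\circ = \Phi(U)$, and appending $m$ more copies of $\eta_r$ to the chain gives $R[m]$. So the simplicial set $E_y$ of that lemma is $X_y(R)$. Restriction to the last vertex of $y$ is restriction to the root corolla of $R$. Restriction to the first vertex is contraction of all inner edges. Thus hypotheses (a), (b) and (c) are parts (2), (3) and (4) of Lemma \ref{lem:slices}.
\end{proof}

\subsection{The retract argument}

\begin{proposition}\label{prop:fibers}
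For every coCartesian fibration $X \to S$ and every colour $s$, the map $j_s: Q(X^\natural_s) \to \St_S(X^\natural)(s)$ is a trivial cofibration.
\end{proposition}
\begin{proof}
We prove this for $S$ assuming that it holds over $\partial\Omega[T]$ for the shape $T \neq \eta$ of every cell of $S$. That suffices. The cells of $\partial\Omega[T]$ have fewer vertices than $T$, so the proposition follows first for all boundaries, by induction, and then for all $S$.

Put $A = \St_S(X^\natural)$, and factor each $j_s$ as a trivial cofibration followed by a fibration:
\begin{equation*}
Q(X_s^\natural) \xrightarrow{\ i_s\ } B(s) \xrightarrow{\ q_s\ } A(s).
\end{equation*}
We will construct
\begin{itemize}
\item[(i)] a $WS$-algebra structure on $B$ for which $q$ is an algebra map;
\item[(ii)] a lift $X^\natural \to \Un_S(B)$ of the unit $X^\natural \to \Un_S(A)$, adjoint on fibers to the $i_s$.
\end{itemize}
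The adjoint $\psi: A \to B$ of (ii) then satisfies $q\psi = \mathrm{id}$ and $\psi_s j_s = i_s$. So $j_s$ is a retract of $i_s$, as required.

Over the colours of $S$ these data are already given, and we extend them one cell at a time. They glue, because $W$ and pullback along $X \to S$ preserve colimits and $\Un$ commutes with pullback. So we pull everything back along a cell $\Omega[T] \to S$, keeping the names $X$, $A$ and $B$, and must extend the data from $\partial\Omega[T]$ to $\Omega[T]$. Let $r$ be the root of $T$ and put
\begin{equation*}
M = \St_T(X^\natural), \qquad M' = \St_{\partial\Omega[T]}(X^\natural|_{\partial\Omega[T]}).
\end{equation*}
We have a map $M \to A$ of $W(T)$-algebras, and a map $M' \to B$ of $W(\partial\Omega[T])$-algebras lifting its restriction.

By Lemma \ref{lem:free}, $M' \to M$ is a monomorphism at every colour. It is an isomorphism at each $c \neq r$, since the operations, generators and marked corollas contributing there all lie over the part of $T$ above $c$. For the same reason $M(l) = Q(X_l^\natural)$ at a leaf $l$, so $M(l) \to B(l)$ is the trivial cofibration $i_l$.

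The maps from $Q(X_r^\natural)$ to $M'(r)$ and to $M(r)$ are weak equivalences, by our assumption and by Proposition \ref{prop:tree}. Hence $M'(r) \to M(r)$ is a trivial cofibration, and there is a lift in
\[
\xymatrix{
M'(r) \ar[r]\ar[d] & B(r) \ar[d]^{q_r} \\
M(r) \ar[r]\ar@{-->}[ur] & A(r).
}
\]
Let $V$ be the cube of operations of $W(T)$ from the leaves to the root, with all edges marked. With products taken over the leaves, consider
\[
\xymatrix{
\bigl(\partial V \times \prod B(l)\bigr) \cup \bigl(V \times \prod M(l)\bigr) \ar[r]\ar[d] & B(r) \ar[d]^{q_r} \\
V \times \prod B(l) \ar[r]\ar@{-->}[ur] & A(r).
}
\]
On the first term, the top map is the given action on $B$. On the second it is the action on $M$ followed by the lift just chosen. These agree on $\partial V \times \prod M(l)$ because $M' \to B$ is an algebra map. The bottom map is $q$ followed by the action on $A$. The left map is a trivial cofibration since $\mathbf{sSets}^+$ is cartesian, so a lift exists.

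An operation in $V$ can be composed only with identities. The second lift therefore extends $B$ to a $W(T)$-algebra. Its two triangles say that $B \to A$ and $M \to B$ are algebra maps, which gives (i) and (ii) over $\Omega[T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a fibrant algebra. By Proposition \ref{prop:fibrant}, $\Un_S(A)$ is a coCartesian fibration with its natural marking. Its fiber over $s$ is $\Un_\eta(A(s))$. By Lemma \ref{lem:comparison}, the adjoint $A(s) \to \Un_\eta(A(s))$ of $\lambda$ is an equivalence.

Let $X$ be a coCartesian fibration. By Proposition \ref{prop:fibers}, a map $\St_S(X^\natural) \to A$ is a weak equivalence if and only if each $Q(X_s^\natural) \to A(s)$ is one. As $Q$ is a Quillen equivalence, this holds if and only if the adjoint $X^\natural \to \Un_S(A)$ is a fiberwise equivalence.

Let $\rho$ be a fibrant replacement functor on $\Alg(WS)$. The functors $\Un_S$ and $\rho\,\St_S$, between the ordinary categories of fibrant algebras and of coCartesian fibrations, take weak equivalences to fiberwise equivalences and vice versa. By the criterion just proved, the natural maps
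\begin{equation*}
X^\natural \longrightarrow \Un_S\,\rho\,\St_S(X^\natural), \qquad \rho\,\St_S\Un_S(A) \longrightarrow \rho A \longleftarrow A
\end{equation*}
are such equivalences. So the two functors induce inverse equivalences of localizations. By (P5) and Proposition \ref{prop:localization}, these localizations are $\Alg_S(\Cat)$ and $\coCart(S)$. Compatibility with restriction holds already for the functor $\Un_S$.
\end{proof}

\appendix
\section{Appendix}

\subsection{A contractible poset of faces}

\begin{lemma}\label{lem:contractible}
Let $R$ be a tree with root $r$ and at least two vertices, and let $x$ be an inner edge or a leaf vertex. The poset $\mathcal{P}$ of faces with root $r$ other than $R$, $\partial_x R$ and $\eta_r$ is weakly contractible.
\end{lemma}
\begin{proof}
We give an element $R' \in \mathcal{P}$ and monotone self-maps $F \mapsto F^{\pm}$ of $\mathcal{P}$ with
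\begin{equation*}
F \subseteq F^+ \supseteq F^- \subseteq R'.
\end{equation*}
These inclusions connect the identity to a constant map by homotopies.

Suppose $x$ is an inner edge. Obtain $F^+$ from $F$ by restoring $x$ if it is one of the contracted edges of $\overline F$. Obtain $F^-$ from $F^+$, and $R'$ from $R$, by removing everything above $x$ if that edge is present.

Suppose $x$ is a leaf vertex with output $e$. Obtain $F^+$ from $F$ by grafting $x$ onto it if $e$ is a leaf of $F$. Obtain $F^-$ from $F^+$, and $R'$ from $R$, by contracting $e$ if that edge is present.

In both cases $F^+$ is never $\partial_x R$, and it equals $R$ only if $F$ is $R$ or $\partial_x R$. Also $R' \in \mathcal{P}$ and $F^- \neq \eta_r$. So both maps take values in $\mathcal{P}$. They are monotone by the criterion for inclusion of faces in the Preliminaries.
\end{proof}

\subsection{Marked simplicial sets over an interval}

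Let $E$ be a marked simplicial set with a map to $\Delta^1$, with fibers $E_0$ and $E_1$. It need not be an $\infty$-category. For $y: \Delta^k \to E_0$, let $E_y$ be the simplicial set whose $m$-simplices are the maps $\Delta^k \star \Delta^m \to E$ which extend $y$ and send $\Delta^m$ into $E_1$.

\begin{lemma}\label{lem:interval}
Suppose that $E_1$ and all $E_y$ are $\infty$-categories, and that:
\begin{itemize}
\item[(a)] for each $y: \Delta^k \to E_0$, the restriction $E_y \to E_{y(k)}$ is an equivalence;
\item[(b)] each vertex $y$ of $E_0$ has a marked edge to a vertex of $E_1$, and every such edge is initial in $E_y$;
\item[(c)] for each marked edge $y$ of $E_0$, the restriction $E_y \to E_{y(0)}$ is an equivalence.
\end{itemize}
Then $E_1 \subseteq E$ is a trivial cofibration in $\mathbf{sSets}^+$.
\end{lemma}
\begin{proof}
A cofibration is trivial as soon as it lifts against all fibrations $Z \to Z'$ between fibrant objects \cite[Lemma 7.14]{jt}. We construct a lift on underlying simplicial sets and check the markings afterwards.

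At stage $k \geq 0$ we adjoin the nondegenerate simplices with exactly $k+1$ vertices in $E_0$, grouped by their front face $y: \Delta^k \to E_0$. If $y$ is nondegenerate, this attaches $\Delta^k \star E_y$ along $\partial\Delta^k \star E_y$. If $y$ is degenerate, it attaches $\Delta^k \star E_y$ along
\begin{equation*}
(\partial\Delta^k \star E_y) \cup (\Delta^k \star D_y),
\end{equation*}
where $D_y$ is the union of the images of the injections $E_{y'} \to E_y$ given by the ways of writing $y$ as a proper degeneracy of a simplex $y'$.

In the degenerate case, each $E_{y'} \to E_y$ is an equivalence by (a). The finitely many images are closed under intersection, by the Eilenberg--Zilber lemma. So $D_y \subseteq E_y$ is a categorical equivalence by the gluing lemma. It is left anodyne, because left fibrations over the $\infty$-category $E_y$ are categorical fibrations. By (P1) the attachment is inner anodyne, and the lift extends.

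In the nondegenerate case choose an initial object $x$ of $E_y$, which exists by (a) and (b). Once the lift is defined on $\Delta^k \star \{x\}$, the rest of the attachment is inner anodyne by (P1). For $k=0$, take $x$ marked and lift its image in $Z'$ to an equivalence in $Z$ with the given target. Every other initial object of $E_y$ differs from $x$ by an equivalence in $E_1$, so after stage $0$ it also goes to an equivalence in $Z$. For $k>0$ we must fill the horn $\partial\Delta^k \star \{x\} = \Lambda^{k+1}_{k+1}$. Its last edge is initial in $E_{y(k)}$ by (a), hence goes to an equivalence, and (P1) provides the filler.

It remains to see that marked edges go to equivalences. For those in $E_1$ this is given. For those from $E_0$ to $E_1$ it follows from (b) and stage $0$. Let $y$ be a marked edge of $E_0$. An initial object of $E_y$ is a triangle whose other two edges are initial in $E_{y(1)}$ and $E_{y(0)}$, by (a) and (c). These go to equivalences, and therefore so does $y$.
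\end{proof}

\end{document}
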